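\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Bes}{\dot B^{-1}_{\infty,\infty}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal Forces for Navier--Stokes Blow-up]
{Blow-up for the Navier--Stokes Equations and the Existence of Minimal Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We look for the smallest force, in the scale invariant norm of $L^2_t\dot H^{-1/2}_x$, that makes a solution of the Navier--Stokes equations in $\R^3$ blow up when the initial velocity has $\dot H^{1/2}$ norm at most $R$. We prove that a smallest force exists if and only if $R>0$. For a fluid at rest, minimizing sequences converge instead, up to symmetries and subsequences, to a force that has been acting since time $-\infty$. Nonzero minimal forces solve an adjoint equation, and they do not vanish at any time before the singularity.
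\end{abstract}

\maketitle

\section{Introduction}

The velocity of a viscous incompressible fluid in $\R^3$, driven by a force $f$, obeys the Navier--Stokes equations
\begin{equation}\label{NS}
\partial_tu-\Delta u+\PP(u\cdot\nabla u)=f,\qquad u(0)=a .
\end{equation}
Here $\PP$ is the Leray projection, and $a$ and $f$ are divergence free. We measure the data by
$$
\|a\|=\|a\|_{\dot H^{1/2}},\qquad \|f\|=\|f\|_{L^2_t\dot H^{-1/2}_x}.
$$
Both norms are preserved by translations and by the scaling of the equation,
\begin{equation}\label{scaling}
a_\lambda(x)=\lambda a(\lambda x),\qquad f_\lambda(t,x)=\lambda^3f(\lambda^2t,\lambda x).
\end{equation}
By the theory of H.~Fujita and T.~Kato \cite{FK}, \cite[Chapter 5]{BCD}, each pair $(a,f)$ has a unique maximal strong solution, which is global when both norms are small. We call the pair \emph{singular} if this solution is not global.

In the absence of a force, W.~Rusin and V.~\v Sver\'ak proved that the threshold of the small data theory is attained, provided it is finite.

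\begin{theorem}\cite{RS}\label{thm-RS}
If some pair $(a,0)$ is singular, then among such pairs there is one for which $\|a\|$ is least.
\end{theorem}

It is not known whether the hypothesis holds. With a force, on the other hand, singularities have recently been constructed (see also \cite{LR}).

\begin{theorem}\cite[Theorem 1.1]{OAI}\label{thm-OAI}
There is a force in $C_c^\infty((0,\infty)\times\R^3)$ for which the Navier--Stokes equations have a smooth solution on $[0,1)\times\R^3$, with velocity $u$ and pressure supported in a fixed compact set, such that $u(0)=0$ and $\limsup_{t\to1}\|u(t)\|_{L^\infty}=\infty$.
\end{theorem}

We use this theorem only to know that a singular pair exists. It makes the quantity
\begin{equation}\label{sigma}
\sigma(R)=\inf\{\|f\| : (a,f)\text{ is singular and }\|a\|\le R\},\qquad R\ge0,
\end{equation}
finite. The exponent $-1/2$ is the natural one here: S.~Cao, Z.~Chi and P.~Nie \cite{CCN} showed that the smooth forces producing blow-up from rest are dense for the $L^2_tH^s_x$ topology exactly when $s<-1/2$.

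\medskip

The main purpose of this paper is to decide when the infimum \eqref{sigma} is attained. Theorem \ref{main} gives the complete answer:
\begin{center}
\emph{$\sigma(R)$ is attained if and only if $R>0$.}
\end{center}
Thus the analogue of Theorem \ref{thm-RS} for a fluid set in motion from rest is false. The value $\sigma(0)$ is attained only if the force is allowed to act on a time interval of the form $(-\infty,T)$. We also show that $\sigma$ is continuous, that it decreases strictly as long as it is positive, and that
\begin{equation}\label{expansion}
\sigma(R)^2=\sigma(0)^2-2R^2+O(R^3)\qquad\text{as }R\to0.
\end{equation}
Theorem \ref{thm-RS} corresponds to the first zero of $\sigma$, if there is one. When the initial velocity is prescribed, a smallest force exists for an open dense set of velocities (Theorem \ref{generic}).

\medskip

We also describe the minimizers. Let $\Lambda=(-\Delta)^{1/2}$. If $R>0$ and $\sigma(R)>0$, a minimal force has the form $f=\Lambda\phi$ up to the blow-up time $T$, where
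\begin{equation}\label{system}
\begin{gathered}
-\partial_t\phi-\Delta\phi=\PP\big((\nabla\phi+\nabla\phi^{\top})u\big),\\
\phi(T)=0,\qquad \phi(0)=\kappa\Lambda a\quad\text{for some }\kappa>0 .
\end{gathered}
\end{equation}
It follows that $a$ is smooth, that $f$ is smooth on $[0,T)\times\R^3$, and that $f(t)\ne0$ for every $t\in[0,T)$. Systems like \eqref{NS}, \eqref{system} are known in turbulence theory as instanton equations, see \cite{SRF}. There the final value of $\phi$ is a source given by an observable. Here it is zero, and $\phi$ is generated by the singularity of $u$ alone.

\medskip

Theorem \ref{thm-RS} has been extended to $L^3$ and to Besov spaces in \cite{JS,GKP,AB}. Minimal singular perturbations of a given initial velocity are studied in \cite{Ru,AB}. The work closest to ours is the thesis of T.~Pham \cite{Ph}, which treats minimal blow-up data with a right-hand side in critical norms of Lebesgue type. Its existence results are conditional on blow-up and, in the half-space, on a strict inequality between thresholds. In problem \eqref{sigma} compactness can also be lost through translations in time, and we determine exactly when this happens. To our knowledge, neither the failure of attainment nor an Euler--Lagrange equation has been established before in these problems.

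\medskip

Our compactness argument is an induction on the size of the data, of the kind used for the unforced equations in \cite{Ga,KK,GKP}. We do not need a profile decomposition. An improved Sobolev inequality of the type of \cite{GMO}, proved by P.~De N\'apoli, I.~Drelichman and A.~Salort \cite{DDS}, gives one nonzero weak limit by testing against a heat kernel, as in their paper. E.~Lieb's method of missing mass \cite{Li} then shows that this limit carries the whole norm.

To obtain \eqref{system} we have to vary a solution without destroying its singularity. We add a regular field to it and put the error into the force, a device also used in \cite{CCN}. An energy estimate shows that this error has finite critical norm up to the blow-up time, whatever the nature of the singularity. Nonexistence for $R=0$ then comes from backward uniqueness for the adjoint equation.

\medskip

Section 2 contains the estimates for the heat semigroup and for mild solutions. Section 3 deals with the improved inequality, and Section 4 with compactness. The adjoint equation is derived in Section 5, and the main theorems are stated and proved in Section 6.

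\section{Estimates for the Heat Semigroup and Mild Solutions}

Vector fields are real and, unless we say otherwise, divergence free. We write $\langle\cdot,\cdot\rangle$ for the $L^2(\R^3)$ pairing and $\|u\|_{\dot H^s}=\|\Lambda^su\|_{L^2}$. For an interval $I$ we set
\begin{gather*}
F(I)=L^2(I;\dot H^{-1/2}),\qquad X(I)=L^4(I;\dot H^1),\\
E(I)=L^\infty(I;\dot H^{1/2})\cap L^2(I;\dot H^{3/2})\subset X(I).
\end{gather*}
We omit $I$ when $I=\R$, and we extend functions by zero outside their time interval.

The first estimate below follows from the energy identity and interpolation. The second is \cite[Corollary 2.55]{BCD}.

\begin{proposition}\label{linear}
If $\partial_tv-\Delta v=g$ and $v(0)=a$, then for $s\in\R$ and $1\le p\le2$,
\begin{equation}\label{heat}
\|v\|_{L^\infty\dot H^s}+\|v\|_{L^2\dot H^{s+1}}\le C\big(\|a\|_{\dot H^s}+\|g\|_{L^p\dot H^{s-2+2/p}}\big),
\end{equation}
and $v$ is continuous in $\dot H^s$ when the right-hand side is finite. For scalar functions and $-1<s<3/2$,
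\begin{equation}\label{product}
\|uv\|_{\dot H^{s-1/2}}\le C\|u\|_{\dot H^1}\|v\|_{\dot H^s}.
\end{equation}
\end{proposition}

Define
$$
Sg(t)=\int_{-\infty}^te^{(t-\tau)\Delta}g(\tau)\,d\tau,\qquad
B(u,v)=\tfrac12\PP\dv(u\otimes v+v\otimes u).
$$
Then $S:F\to E$ is bounded. The Cauchy--Schwarz inequality in $\tau$, at each frequency, gives
\begin{equation}\label{sharp}
\sqrt2\,\|Sg(t)\|_{\dot H^{1/2}}\le\|g\|_{F(-\infty,t)}.
\end{equation}
By \eqref{product}, for all fields $u,v$, divergence free or not,
\begin{equation}\label{bilinear}
\|B(u,v)\|_{\dot H^{-1/2}}\le C\|u\|_{\dot H^1}\|v\|_{\dot H^1}.
\end{equation}
In particular $B:X\times X\to F$ is bounded.

\begin{definition}
A datum is a triple $(t_0,a,f)$ with $t_0\in[-\infty,\infty)$, $a\in\dot H^{1/2}$ and $f\in F(t_0,\infty)$, where $a=0$ if $t_0=-\infty$. We call it a pair if $t_0=0$, and an ancient force if $t_0=-\infty$. Its linear part is
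$$
z=\one_{\{t\ge t_0\}}e^{(t-t_0)\Delta}a+Sf\in E .
$$
A solution on $(-\infty,T)$ is a field $u$, belonging to $X(-\infty,T')$ for all $T'<T$, such that $u=z-SB(u,u)$.
\end{definition}

The usual contraction argument gives a unique maximal solution. We denote its final time by $T$, and call the datum singular if $T<\infty$. The solution vanishes before $t_0$ and is continuous in $\dot H^{1/2}$ from $t_0$ on. We write $\|u\|_X$ for its norm in $X(-\infty,T)$, which is infinite if $T<\infty$. For small data, $T=\infty$ and $\|u\|_E\le C(\|a\|+\|f\|)$. Hence $\sigma(0)>0$.

The solution of Theorem \ref{thm-OAI} is a solution in this sense, once its force is projected by $\PP$. It does not belong to $X(0,1)\subset L^4L^6$, since the Prodi--Serrin criterion would then make it bounded. Hence $\sigma(0)<\infty$.

\begin{lemma}\label{stability}
For each $M$ there are $\varepsilon_M,C_M>0$ with the following property. Let $z$ be the linear part of a datum, let $\|\tilde u\|_{X(\R)}\le M$, and put $\mathcal E=z-\tilde u-SB(\tilde u,\tilde u)$. If $\|\mathcal E\|_X\le\varepsilon_M$, then the solution $u$ is global and $\|u-\tilde u\|_X\le C_M\|\mathcal E\|_X$.
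\end{lemma}

\begin{proof}
The equation for $w=u-\tilde u$ is $Lw=\mathcal E-SB(w,w)$, where $L=\mathrm{Id}+2SB(\tilde u,\cdot)$. Divide $\R$ into at most $1+CM^4$ intervals on which $\tilde u$ is small in $X$. With respect to this partition $L$ is block lower triangular. Its diagonal blocks are within $1/2$ of the identity, and its other blocks have norm at most $CM$. So $L$ is invertible on $X$ with a bound depending only on $M$, and the contraction principle applies.
\end{proof}

The next lemma uses the splitting of C.~Calder\'on \cite{Ca}. Without a force, its first assertion is a result of \cite{GIP}.

\begin{lemma}\label{energy}
Let $u$ be a maximal solution. If $T=\infty$, then $u\in X$. If $T<\infty$, then $u\in L^2(t_1,T;\dot H^1)$ for every finite $t_1<T$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. It suffices to consider $t_1\in(t_0,T)$ so late that $\|f\|_{F(t_1,T)}\le\delta$. Separating low and high frequencies, write $u(t_1)=a_1+a_2$ with $\|a_1\|\le\delta$ and $a_2\in L^2$. Let $w$ be the global solution with datum $(t_1,a_1,f\one_{(t_1,T)})$, so that $\|w\|_E\le C\delta$. Then $v=u-w$ satisfies
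$$
\partial_tv-\Delta v=-\PP\dv(u\otimes u-w\otimes w),\qquad v(t_1)=a_2 .
$$
Since $\|u\otimes u\|_{L^2}\le\|u\|_{L^3}\|u\|_{L^6}$, and likewise for $w$, the right-hand side is in $L^2(t_1,T';\dot H^{-1})$ for $T'<T$. The energy identity is therefore valid, and
$$
\frac12\frac d{dt}\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2=\langle w,v\cdot\nabla v\rangle
\le C\|w\|_{L^3}\|\nabla v\|_{L^2}^2\le\frac12\|\nabla v\|_{L^2}^2 .
$$
Thus $v\in L^\infty(t_1,T;L^2)\cap L^2(t_1,T;\dot H^1)$, which proves the second assertion. If $T=\infty$, interpolation gives $v\in L^4(t_1,\infty;\dot H^{1/2})$. Then $\|u(t_2)\|\le C\delta$ for some $t_2>t_1$, and the small data theory applies from $t_2$ on.
\end{proof}

\begin{corollary}\label{perturb}
Let $(t_0,a,f)$ be singular, with solution $u$ and final time $T$. Let $v$ be the linear part of a datum $(t_0,b,g)$, and assume that $v$ is bounded in $\dot H^1$ on $(t_1,T)$ for some $t_1\in(t_0,T)$. Then
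$$
f_v=\big(f+g+2B(u,v)+B(v,v)\big)\one_{(t_0,T)}
$$
belongs to $F$, and $(t_0,a+b,f_v)$ is singular. If $t_0$ is finite and $g=0$, the assumption holds for every such $t_1$, and
\begin{equation}\label{cost}
\begin{gathered}
\|f_v\|\le\|f\|+CN\|b\|+C\|b\|^2,\\
N=\|u\|_{X(t_0,t_1)}+(t_1-t_0)^{-1/4}\|u\|_{L^2(t_1,T;\dot H^1)} .
\end{gathered}
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{bilinear}, the norm of $B(u,v)$ in $F(t_0,T)$ is at most
$$
C\|u\|_{X(t_0,t_1)}\|v\|_X+C\|u\|_{L^2(t_1,T;\dot H^1)}\|v\|_{L^\infty(t_1,T;\dot H^1)},
$$
which is finite by Lemma \ref{energy}. The field $u+v$ solves the new problem on $(-\infty,T)$ and has infinite norm in $X(-\infty,T)$. For \eqref{cost}, use $\|e^{t\Delta}b\|_{\dot H^1}\le Ct^{-1/4}\|b\|$.
\end{proof}

\section{An Improved Inequality}

In this section we show that a large solution forces its linear part to concentrate at some point and scale. Concentration is measured by the norm
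$$
\|u\|_{\Bes}=\sup_{\tau>0}\tau^{1/2}\|e^{\tau\Delta}u\|_{L^\infty}.
$$
The following inequality is an unweighted case of \cite[Theorem 3.1]{DDS}. We recall the argument, which is short in this case.

\begin{proposition}\label{improved}
For $u\in\dot H^{1/2}\cap\dot H^{3/2}$,
$$
\|u\|_{L^6}^2\le C\|u\|_{\dot H^{3/2}}\|u\|_{\Bes}.
$$
\end{proposition}

\begin{proof}
Let $g=\Lambda^{3/2}u$, so that $u=\Gamma(3/4)^{-1}\int_0^\infty\tau^{-1/4}e^{\tau\Delta}g\,d\tau$. Fix $\theta>0$. For $\tau>\theta$ use $\|e^{\tau\Delta}g\|_{L^\infty}\le C\tau^{-5/4}\|u\|_{\Bes}$, and for $\tau<\theta$ use $\tau^{-1/4}\le\theta^{1/2}\tau^{-3/4}$. This gives
$$
|u(x)|\le C\theta^{-1/2}\|u\|_{\Bes}+C\theta^{1/2}(\Lambda^{-1/2}|g|)(x).
$$
Choosing the best $\theta$ for each $x$, we get $|u|^2\le C\|u\|_{\Bes}\Lambda^{-1/2}|g|$. The result follows because $\Lambda^{-1/2}$ maps $L^2$ into $L^3$.
\end{proof}

\begin{corollary}\label{concentration}
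Let $(a_n,f_n)$ be a bounded sequence of pairs, with linear parts $z_n$ and solutions $u_n$. If $\|u_n\|_X\to\infty$, infinite values being allowed, then
$$
\liminf_{n\to\infty}\ \sup_{t\ge0}\|z_n(t)\|_{\Bes}>0 .
$$
\end{corollary}

\begin{proof}
The sequence $z_n$ is bounded in $E$. If the conclusion fails, Proposition \ref{improved} gives $z_n\to0$ in $L^4L^6$ along a subsequence. Since $L^{3/2}\subset\dot H^{-1/2}$,
$$
\|B(z_n,z_n)\|_F\le C\|z_n\|_{L^4L^6}\|z_n\|_X\to0 .
$$
Lemma \ref{stability} with $\tilde u=z_n$ then bounds $\|u_n\|_X$ along that subsequence, a contradiction.
\end{proof}

\section{Compactness at the Threshold}

We first show that a fixed global solution hardly interacts with solutions whose data tend weakly to zero.

\begin{lemma}\label{superposition}
Let $z$, $z_n'$, $z_n$ be linear parts of data, with solutions $w$, $v_n$, $u_n$. Assume that:
\begin{enumerate}
\item $w$ is global and $\sup_n\|v_n\|_X<\infty$;
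\item $z_n'$ is bounded in $E$, and $z_n'(t)\rightharpoonup0$ in $\dot H^{1/2}$ for every $t$;
\item $z_n-z-z_n'\to0$ in $X$.
\end{enumerate}
Then $\limsup_n\|u_n\|_X<\infty$.
\end{lemma}

\begin{proof}
We claim that $v_n\to0$ in $L^2_{\rm loc}(\R\times\R^3)$. Every subsequence has a further subsequence along which $B(v_n,v_n)$ has a weak limit $\zeta$ in $F$. Then $v_n(t)\rightharpoonup v(t):=-S\zeta(t)$ in $\dot H^{1/2}$ for every $t$. Since $v_n$ is bounded in $E$, Rellich's theorem and dominated convergence give $v_n\to v$ in $L^2_{\rm loc}$. The products $v_n\otimes v_n$ are bounded in $L^2\dot H^{1/2}$, so they converge weakly there to $v\otimes v$. Hence $\zeta=B(v,v)$ and $v=-SB(v,v)$. By uniqueness $v=0$, which proves the claim.

Let $\psi\in C_c^\infty(\R\times\R^3;\R^3)$, not necessarily divergence free. Then $\psi\otimes v_n$ tends to zero in $L^2L^2$ and is bounded in $L^2\dot H^1$. So it tends to zero in $L^2\dot H^{1/2}$, and $B(\psi,v_n)\to0$ in $F$. By Lemma \ref{energy}, $w$ is a limit in $L^4\dot H^1$ of such fields $\psi$. Thus \eqref{bilinear} gives $B(w,v_n)\to0$ in $F$. We conclude by Lemma \ref{stability} with $\tilde u=w+v_n$, for which
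\[
\mathcal E=z_n-z-z_n'-2SB(w,v_n)\to0\quad\text{in }X. \qedhere
\]
\end{proof}

For $R,r\ge0$, let $M(R,r)$ be the supremum of $\|u\|_X$ over all pairs with $\|a\|\le R$ and $\|f\|\le r$. We set
$$
\UU=\{(R,r)\in[0,\infty)^2: M(R,r)=\infty\}
$$
and order $[0,\infty)^2$ componentwise. Any point above a point of $\UU$ is in $\UU$.

\begin{lemma}\label{setU}
The set $\UU$ is closed, and each of its points lies above a minimal point of $\UU$. If $(t_0,a,f)$ is singular, then $(\|a\|,\|f\|)\in\UU$.
\end{lemma}

\begin{proof}
If $M(R,r)<\infty$, Lemma \ref{stability} gives $M(R+\varepsilon,r+\varepsilon)<\infty$ for small $\varepsilon$. So $\UU$ is closed. To find a minimal point below a given point, minimize $R+r$ over the compact part of $\UU$ lying below it.

The last assertion is clear when $t_0$ is finite. Let $f$ be an ancient force with $M(0,\|f\|)<\infty$. The solutions for $f\one_{\{t>-n\}}$ are bounded in $X$, and $S(f\one_{\{t<-n\}})\to0$ in $X$. By Lemma \ref{stability}, $f$ is not singular.
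\end{proof}

\begin{theorem}\label{compactness}
Let $(R,r)$ be a minimal point of $\UU$. Let $(a_n,f_n)$ be pairs with
$$
\limsup\|a_n\|\le R,\qquad\limsup\|f_n\|\le r,\qquad\|u_n\|_X\to\infty .
$$
After passing to a subsequence and applying space translations and scalings \eqref{scaling}, one of the following holds.
\begin{itemize}
\item[(a)] The pairs $(a_n,f_n)$ converge in norm to a singular pair $(a,f)$ with $\|a\|=R$ and $\|f\|=r$.
\item[(b)] $R=0$, and there are $s_n\to\infty$ such that $f_n(\cdot+s_n)$ converges in $F$ to a singular ancient force of norm $r$.
\end{itemize}
\end{theorem}

Such sequences exist at every minimal point, by the definition of $\UU$.

\begin{proof}
By Corollary \ref{concentration}, after translating and rescaling we may assume that
\begin{equation}\label{bump}
|(e^{\Delta}z_n(s_n))(0)|\ge c>0\qquad\text{for some }s_n\ge0 .
\end{equation}
We may also assume that $s_n\to s\in[0,\infty]$.

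\medskip
{\bf First case: $s<\infty$.} Pass to a subsequence with $(a_n,f_n)\rightharpoonup(a,f)$. If $h_t$ is the heat kernel, the vector in \eqref{bump} equals
$$
\int h_{1+s_n}a_n\,dx+\int_0^{s_n}\!\!\int h_{1+s_n-\tau}f_n(\tau)\,dx\,d\tau .
$$
The two kernels converge strongly, in $\dot H^{-1/2}$ and in $L^2_\tau\dot H^{1/2}$ respectively. So \eqref{bump} passes to the limit, and $(a,f)\ne(0,0)$. By weak convergence in Hilbert space,
\begin{equation}\label{mass}
\begin{aligned}
\limsup\|a_n-a\|^2&\le R^2-\|a\|^2=:R_1^2,\\
\limsup\|f_n-f\|^2&\le r^2-\|f\|^2=:r_1^2 .
\end{aligned}
\end{equation}
By minimality, $(R_1,r_1)$ lies outside the closed set $\UU$. Hence the solutions for $(a_n-a,f_n-f)$ are bounded in $X$ for large $n$. Their linear parts tend weakly to zero at each time.

If $(a,f)$ had a global solution, Lemma \ref{superposition} would bound $\|u_n\|_X$. So $(a,f)$ is singular, and $(\|a\|,\|f\|)$ is a point of $\UU$ below $(R,r)$. It must equal $(R,r)$, and \eqref{mass} gives (a).

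\medskip
{\bf Second case: $s=\infty$.} Translate time, so that the data become $(-s_n,a_n,g_n)$ with $g_n=f_n(\cdot+s_n)$. Pass to a subsequence with $g_n\rightharpoonup g$ in $F$. For each fixed $t$,
\begin{equation}\label{forget}
\|e^{(t+s_n)\Delta}a_n\|_{L^\infty}\le C(t+s_n)^{-1/2}\to0 .
\end{equation}
Thus \eqref{bump} yields $|(e^\Delta Sg(0))(0)|\ge c$, and $g\ne0$.

Consider the remainders $(-s_n,a_n,g_n-g\one_{\{t>-s_n\}})$. The upper limits of their norms are at most $R$ and $(r^2-\|g\|^2)^{1/2}$. As before, their solutions are bounded in $X$ for large $n$. By \eqref{forget}, their linear parts $z_n'$ tend weakly to zero at each time. Moreover, the translated linear parts $z_n$ satisfy
$$
z_n-Sg-z_n'=-S(g\one_{\{t<-s_n\}})\to0\quad\text{in }X .
$$
Lemma \ref{superposition} shows that the ancient force $g$ is singular. Then $(0,\|g\|)\in\UU$ by Lemma \ref{setU}, and minimality gives $R=0$ and $\|g\|=r$. Therefore $g_n\to g$ in $F$, which is (b).
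\end{proof}

\section{The Adjoint Equation}

We call a singular datum $(t_0,a,f)$ \emph{optimal} if $f\ne0$ and no singular datum with the same $t_0$ and $a$ has a force of smaller norm. An optimal force vanishes after the final time $T$, since cutting it off there leaves the datum singular.

Let $I=[t_0,T)\cap\R$. Let $\DD$ be the space of real divergence free fields with Fourier transform in $C_c^\infty(\R^3\setminus\{0\})$. With $u$ the solution, we write
$$
K\phi=\PP\big((\nabla\phi+\nabla\phi^\top)u\big).
$$

\begin{theorem}\label{adjoint}
Let $(t_0,a,f)$ be optimal, and let $\phi=\Lambda^{-1}f$.
\begin{itemize}
\item[(i)] $\phi\in C(I\cup\{T\};\dot H^{-1})$, and
\begin{equation}\label{duhamel}
\phi(t)=\int_t^Te^{(\tau-t)\Delta}K\phi(\tau)\,d\tau .
\end{equation}
That is, $-\partial_t\phi-\Delta\phi=K\phi$ and $\phi(T)=0$.
\item[(ii)] If $t_0$ is finite, $b\in\DD$ and $v=e^{(t-t_0)\Delta}b$, then
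$$
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\|f_{\varepsilon v}\|^2=-2\langle\phi(t_0),b\rangle .
$$
\item[(iii)] $\phi\in C(I;H^1)\cap L^2_{\rm loc}(I;H^2)$.
\item[(iv)] $\phi(t)\ne0$ for every $t\in I$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We have $\phi\in L^2\dot H^{1/2}$. By \eqref{product} with $s=-1/2$,
$$
\|K\phi\|_{\dot H^{-1}}\le C\|u\|_{\dot H^1}\|\phi\|_{\dot H^{1/2}} .
$$
So Lemma \ref{energy} gives $K\phi\in L^1(t,T;\dot H^{-1})$ for all $t\in I$. Integration by parts and density give
\begin{equation}\label{parts}
\langle\phi,2B(u,b)\rangle=-\langle K\phi,b\rangle,\qquad b\in\DD .
\end{equation}

Take $v=\eta(t)b$ with $b\in\DD$ and $\eta\in C_c^\infty(t_0,\infty)$. We do not require $\eta$ to vanish at $T$. By Corollary \ref{perturb}, $(t_0,a,f_{\varepsilon v})$ is singular for every real $\varepsilon$. Hence the polynomial $\varepsilon\mapsto\|f_{\varepsilon v}\|^2$ has a minimum at $0$, and
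$$
\int_{t_0}^T\big(\eta'\langle\phi,b\rangle-\eta\langle\phi,\Delta b\rangle-\eta\langle K\phi,b\rangle\big)\,dt=0 .
$$
Thus $-\partial_t\phi-\Delta\phi=K\phi$ holds weakly on all of $(t_0,\infty)$, with $\phi$ and $K\phi$ equal to zero after $T$. On each frequency annulus, the difference of the two sides of \eqref{duhamel} solves a homogeneous linear ordinary differential equation with bounded generator. It vanishes after $T$, so it is zero. Continuity in $\dot H^{-1}$ follows from \eqref{duhamel}.

\medskip
(ii) By \eqref{parts}, the derivative is $-2\int_{t_0}^T\langle K\phi(\tau),e^{(\tau-t_0)\Delta}b\rangle\,d\tau$. Now use \eqref{duhamel}.

\medskip
(iii) Let $J=[\alpha,\beta]\subset I$, and let $\chi$ be smooth on $J$ with $\chi(\beta)=0$. Then $\psi=\chi\phi$ satisfies $\psi=\mathcal K\psi+\zeta$, where
$$
\mathcal K\psi(t)=\int_t^\beta e^{(\tau-t)\Delta}K\psi\,d\tau,\qquad
\zeta(t)=-\int_t^\beta e^{(\tau-t)\Delta}\chi'\phi\,d\tau .
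$$
Since $\dot H^{-1}\cap\dot H^{1/2}\subset L^2$, we have $\phi\in L^2(J;L^2)$. Hence $\zeta\in C(J;H^1)\cap L^2(J;H^2)$.

For $s=-1/2$ and $s=1$, \eqref{product} and \eqref{heat} with $p=4/3$ give
$$
\|\mathcal K\psi\|_{C(J;\dot H^s)}+\|\mathcal K\psi\|_{L^2(J;\dot H^{s+1})}\le C\|u\|_{X(J)}\|\psi\|_{L^2(J;\dot H^{s+1})} .
$$
If $J$ is short, $\mathcal K$ is therefore a contraction both on $L^2(J;\dot H^{1/2})$ and on $L^2(J;\dot H^{1/2}\cap\dot H^2)$. The unique solution $\psi$ in the first space thus belongs to the second, and then also to $C(J;\dot H^1)$. We can choose $J$ and $\chi$ so that $\chi=1$ on a relative neighbourhood of any given point of $I$. Together with (i), this proves (iii).

\medskip
(iv) We first check that $u\in L^2(J;L^\infty)$ for every $J=[\alpha,\beta]\subset I$. On $J$,
$$
u(t)=e^{(t-\alpha)\Delta}u(\alpha)+\int_\alpha^te^{(t-\tau)\Delta}\big(f-\PP(u\cdot\nabla u)\big)\,d\tau .
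$$
The first term is in $L^2L^\infty$, by the embedding $\dot H^{1/2}\subset\dot B^{-1}_{\infty,2}$ and \cite[Theorem 2.34]{BCD}. The source is in $L^{4/3}(J;L^2)$, by (iii) and because $u\in L^4L^6$ and $\nabla u\in L^2L^3$ on $J$. Since $\|e^{t\Delta}\|_{L^2\to L^\infty}\le Ct^{-3/4}$, the Hardy--Littlewood--Sobolev inequality in time puts the second term in $L^2(J;L^\infty)$.

We now use the classical Dirichlet quotient argument \cite{BT}. In the rest of the proof, $|\cdot|$ is the $L^2(\R^3)$ norm. On $-J$, the field $\psi(t)=\phi(-t)$ satisfies
$$
\psi'-\Delta\psi=G,\qquad|G|\le m|\nabla\psi|,
$$
where $m(t)=2\|u(-t)\|_{L^\infty}$ is square integrable. In particular $\psi\in H^1_tL^2\cap L^2_tH^2$, which justifies the computations below.

First, $(|\psi|^2)'\le\frac12m^2|\psi|^2$, so $\psi$ cannot leave $0$. Next, on an interval where $\psi\ne0$, let $q=|\nabla\psi|^2/|\psi|^2$. Since $\Delta\psi+q\psi$ is orthogonal to $\psi$,
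$$
\tfrac12|\psi|^2q'=-|\Delta\psi+q\psi|^2-\langle G,\Delta\psi+q\psi\rangle\le\tfrac14|G|^2 .
$$
Thus $q'\le\frac12m^2q$, and $q$ stays bounded as $t$ increases. Since $(\log|\psi|)'\ge-q-m\sqrt q$, the field $\psi$ cannot reach $0$ either. So $\phi$ vanishes everywhere on $I$ or nowhere, and the first option is excluded because $f\ne0$.
\end{proof}

\section{Existence of Minimal Blow-up Forces}

We can now prove the main theorem. By a minimizer for $\sigma(R)$ we mean a singular pair with $\|a\|\le R$ and $\|f\|=\sigma(R)$. We treat $R=0$ first. It yields the strict inequality $\sigma(R)<\sigma(0)$, which prevents the loss of compactness when $R>0$.

\begin{theorem}\label{main}
The function $\sigma$ in \eqref{sigma} has the following properties.
\begin{itemize}
\item[(i)] There is a minimizer for $\sigma(R)$ if and only if $R>0$.
\item[(ii)] There is a singular ancient force of least norm, and this norm is $\sigma(0)$. Every minimizing sequence for $\sigma(0)$ has a subsequence that converges to such a force, in the sense of Theorem \ref{compactness}(b).
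\item[(iii)] $M(R,r)<\infty$ if and only if $r<\sigma(R)$.
\item[(iv)] $\sigma$ is continuous, is strictly decreasing where it is positive, tends to $0$ at infinity, and satisfies \eqref{expansion}.
\item[(v)] Let $R>0$ and $\sigma(R)>0$. Then minimizing sequences are precompact up to space translations and scalings. Every minimizer satisfies $\|a\|=R$ and \eqref{system}, with $\phi=\Lambda^{-1}f$. Moreover $u,f\in C^\infty([0,T);H^k)$ for all $k$, and $f(t)\ne0$ for $0\le t<T$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\tilde\sigma(R)=\min\{r:(R,r)\in\UU\}$. By Lemma \ref{setU},
$$
\tilde\sigma(R)\le\sigma(R)\le\sigma(0)<\infty .
$$
Assertion (iii) says that $\tilde\sigma=\sigma$.

\medskip
{\bf First step: the fluid at rest.} Suppose that $(0,f)$ is a minimizer for $\sigma(0)$. The delayed force $f(\cdot-1)$ is also a minimizer. It is nonzero, hence optimal, and it vanishes on $(0,1)$. This contradicts Theorem \ref{adjoint}(iv). So $\sigma(0)$ is not attained.

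The point $(0,\tilde\sigma(0))$ is minimal in $\UU$. Alternative (a) of Theorem \ref{compactness} at this point would give a minimizer for $\sigma(0)$, so (b) holds. We obtain a singular ancient force $g$ with $\|g\|=\tilde\sigma(0)$. By Lemma \ref{setU}, no singular ancient force has smaller norm.

Let $U$ be the solution for $g$, with final time $T$. For $t_0<T-2$, apply \eqref{cost} to the singular datum $(t_0,U(t_0),g\one_{\{t>t_0\}})$, with $b=-U(t_0)$ and $t_1=T-1$. The new datum starts from rest. The constant $N$ is bounded uniformly in $t_0$, and $\|U(t_0)\|\to0$ as $t_0\to-\infty$ by \eqref{sharp}. Hence $\sigma(0)\le\|g\|$, that is, $\sigma(0)=\tilde\sigma(0)$. Theorem \ref{compactness} now applies to every minimizing sequence for $\sigma(0)$, and (ii) follows.

\medskip
{\bf Second step: the expansion at $R=0$.} Let $A(t)=\|g\|_{F(-\infty,t)}$. While $A(t)$ is small, the small data theory gives $t<T$ and $\|U\|_{X(-\infty,t)}\le CA(t)$. By \eqref{sharp},
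$$
\sqrt2\,\|U(t)\|\le A(t)+CA(t)^2 .
$$
The function $A$ is continuous and runs from $0$ to $\sigma(0)$. So for small $R>0$ we can choose $t$ such that the right-hand side equals $\sqrt2R$. Restarting $U$ at that time gives
$$
\sigma(R)^2\le\sigma(0)^2-A(t)^2=\sigma(0)^2-2R^2+O(R^3).
$$

Conversely, let $(a,f)$ be singular with $\|a\|\le R$. Extend its solution to $t<0$ by $u(t)=e^{|t|\Delta}a$. The result is the solution for the ancient force equal to $-2\Delta u+B(u,u)$ for $t<0$ and to $f$ for $t>0$. By Plancherel's theorem, $\|2\Delta u\|_{F(-\infty,0)}=\sqrt2\|a\|$. Using (ii) and taking the infimum over $(a,f)$, we get
$$
\sigma(0)^2\le(\sqrt2R+CR^2)^2+\sigma(R)^2 .
$$
This proves \eqref{expansion}. Since $\sigma$ is nonincreasing,
\begin{equation}\label{strict}
\sigma(R)<\sigma(0)\qquad\text{for all }R>0 .
\end{equation}

\medskip
{\bf Third step: existence for $R>0$.} Let $(R',r')$ be a minimal point of $\UU$ below $(R,\tilde\sigma(R))$. By \eqref{strict}, $r'<\tilde\sigma(0)$, so $R'>0$. Only alternative (a) of Theorem \ref{compactness} is possible, and it provides a singular pair with norms $R'$ and $r'$. Therefore
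$$
\sigma(R)\le r'\le\tilde\sigma(R)\le\sigma(R),
$$
and this pair is a minimizer. This completes the proof of (i) and (iii).

\medskip
{\bf Fourth step: the condition at $t=0$.} Let $R>0$ and $\sigma(R)>0$, and let $(a,f)$ be a minimizer. It is optimal, so Theorem \ref{adjoint} applies and $\phi(0)\ne0$. By part (ii) of that theorem and Corollary \ref{perturb}, $\langle\phi(0),b\rangle\le0$ for every $b\in\DD$ such that $\|a+\varepsilon b\|\le R$ for all small $\varepsilon>0$.

If $\|a\|<R$, every $b\in\DD$ qualifies and $\phi(0)=0$, which is impossible. So $\|a\|=R$, and $\langle\Lambda a,b\rangle<0$ implies $\langle\phi(0),b\rangle\le0$. Two nonzero linear functionals related in this way are positive multiples of each other. Thus $\phi(0)=\kappa\Lambda a$ with $\kappa>0$, and \eqref{system} holds.

\medskip
{\bf Fifth step: properties of $\sigma$.} Suppose that $R'<R$ and $\sigma(R')=\sigma(R)>0$. Then $R'>0$ by \eqref{strict}. A minimizer for $\sigma(R')$ would be a minimizer for $\sigma(R)$ with $\|a\|<R$, contrary to the fourth step. So $\sigma$ is strictly decreasing where it is positive. In particular $(R,\sigma(R))$ is a minimal point of $\UU$ when $\sigma(R)>0$, and Theorem \ref{compactness} gives the precompactness in (v).

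The epigraph of $\sigma$ is the closed set $\UU$, and $\sigma$ is nonincreasing. Hence $\sigma$ is right continuous. Applying \eqref{cost} to a minimizer with $b=-\varepsilon a$ gives $\sigma((1-\varepsilon)R)\le\sigma(R)+O(\varepsilon)$, which is left continuity. Finally, restart any singular solution at a time $t<T$, with the force $f\one_{(t,T)}$. The norm of this force tends to zero as $t\to T$, so $\inf\sigma=0$. This proves (iv).

\medskip
{\bf Sixth step: smoothness.} For a minimizer as in (v), we show by induction that
\begin{equation}\label{induction}
\phi\in C([0,T);H^k)\cap L^2_{\rm loc}([0,T);H^{k+1})\qquad\text{for all }k\ge1 .
\end{equation}
The case $k=1$ is Theorem \ref{adjoint}(iii). Assume \eqref{induction} for some $k$. Since $\phi(0)\in\dot H^{-1}\cap H^k$, we have $a=\kappa^{-1}\Lambda^{-1}\phi(0)\in H^{k+1}$. Also $f\in L^2_{\rm loc}([0,T);H^k)$. The solution lies in the Prodi--Serrin class $L^4_{\rm loc}([0,T);L^6)$, so it retains the regularity of its data: $u\in C([0,T);H^{k+1})$.

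Multiplication is bounded from $H^{k+1}\times H^k$ to $H^k$, so $K\phi\in L^2_{\rm loc}([0,T);H^k)$. Applying \eqref{heat} backward in time to $\chi\phi$, with $\chi$ smooth and vanishing near $T$, gives \eqref{induction} for $k+1$. Smoothness in time follows from the two equations.
\end{proof}

\begin{remark}
By (i), the unforced equations have a singular solution with initial velocity in $\dot H^{1/2}$ if and only if $\sigma$ has a zero. We do not decide whether it has one. If it does, a minimizer at the first zero is a minimal datum as in Theorem \ref{thm-RS}. Also, the smoothness in (v) concerns times before $T$. We do not claim that minimal forces are smooth at $T$, or that the infimum \eqref{sigma} is unchanged when forces are restricted to $C_c^\infty$.
\end{remark}

We end with the problem in which the initial velocity is prescribed. Let
$$
\rho(a)=\inf\{\|f\|:(a,f)\text{ is singular}\},
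$$
so that $\rho(0)=\sigma(0)$ is not attained.

\begin{theorem}\label{generic}
The set $\{a:\rho(a)<\sigma(0)\}$ is open and dense in the space of divergence free $\dot H^{1/2}$ fields. For every $a$ in this set, $\rho(a)$ is attained.
\end{theorem}

\begin{proof}
Let $\rho(a)<\sigma(0)$, and let $f_n\rightharpoonup f$ be a minimizing sequence. Then $\|f\|\le\rho(a)$ and $\limsup\|f_n-f\|\le\rho(a)$. By Theorem \ref{main}(iii), the solutions for $(0,f_n-f)$ are bounded in $X$ for large $n$. Lemma \ref{superposition} shows that $(a,f)$ is singular, so $\rho(a)$ is attained.

Openness follows from \eqref{cost}. For density, let $a\in\dot H^{1/2}\cap\dot H^1$ and $R>0$. Let $(b,g)$ be a minimizer for $\sigma(R)$, with solution $u$ on $[0,T)$. The field $v=e^{t\Delta}a_\lambda$ satisfies $\|v(t)\|_{\dot H^1}\le\lambda^{1/2}\|a\|_{\dot H^1}$. Since $u\in L^2(0,T;\dot H^1)$, estimate \eqref{bilinear} shows that $B(u,v)$ and $B(v,v)$ tend to zero in $F(0,T)$ as $\lambda\to0$. By scaling, Corollary \ref{perturb} and \eqref{strict},
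$$
\rho(a+b_{1/\lambda})=\rho(b+a_\lambda)\le\sigma(R)+o(1)<\sigma(0)
$$
for small $\lambda$. As $\|b_{1/\lambda}\|\le R$ and $R$ is arbitrary, the set is dense.
\end{proof}

We do not know whether $\rho(a)<\sigma(0)$ for every $a\ne0$.

\end{document}
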